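\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cCC}{\mathcal{CC}}
\newcommand{\cCP}{\mathcal{CP}}
\newcommand{\slc}{\mathfrak{sl}_2(\C)}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{Im}

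\title[Boundary data of convex domains]{The boundary data of convex domains in hyperbolic 3-manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a convex co-compact hyperbolic 3-manifold with incompressible boundary. Chen and Schlenker proved that a convex domain in $M$ can be prescribed, in a unique way, by giving for each end a conformal structure at infinity, an induced metric, or a third fundamental form. We give a short proof of their theorem. Infinitesimal rigidity follows, for the three kinds of data at once, from the vanishing of the degree of a map from a torus to a non-compact surface. Compactness follows from a maximum principle. No solution of a Weyl problem is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The Weyl problem and the Ahlfors--Bers theorem}

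By the work of Alexandrov and Pogorelov on the Weyl problem \cite{Pog}, bounded domains of $\HH^3$ with smooth, strictly convex boundary correspond bijectively to metrics of curvature $K>-1$ on the sphere. They are also described by their third fundamental forms. These are the metrics with $K<1$ whose closed geodesics are longer than $2\pi$, see \cite{Sch96}, and \cite{HR} for polyhedra. For compact hyperbolic 3-manifolds with convex boundary, Labourie \cite{Lab92} realized all metrics with $K>-1$, and Schlenker \cite{Sch06} proved uniqueness together with the dual statement. For a complete manifold the corresponding invariant is the conformal structure at infinity, and the corresponding result is the Ahlfors--Bers theorem.

\subsection{Convex domains with mixed boundary data}

Chen and Schlenker \cite{CS} showed that the kind of data can be chosen separately for each end. Let $M$ be a compact oriented 3-manifold whose interior admits a convex co-compact hyperbolic structure. Assume that $\partial M$ is non-empty and incompressible, with components $\partial_lM$ of genus at least $2$. Fix a partition $\cI\sqcup\cJ\sqcup\cK$ of the set of indices $l$; some of the parts may be empty.

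\begin{definition}
Let $g$ be a convex co-compact structure on $\mathrm{int}(M)$. A \emph{convex domain} is a closed, geodesically convex subset $N\subset(\mathrm{int}(M),g)$ with smooth boundary, whose complement consists of a collar of each $\partial_lM$, $l\in\cJ\sqcup\cK$. The collar identifies $\partial_lM$, up to isotopy, with a component $\partial_lN$ of $\partial N$.
\end{definition}

\begin{theorem}[Chen--Schlenker]\label{tm:main}
Suppose given
\begin{itemize}
\item for $i\in\cI$, a conformal structure $c_i$ on $\partial_iM$;
\item for $j\in\cJ$, a smooth metric $h_j$ of curvature $K>-1$ on $\partial_jM$;
\item for $k\in\cK$, a smooth metric $h_k$ of curvature $K<1$ on $\partial_kM$, whose closed contractible geodesics have length greater than $2\pi$.
\end{itemize}
Then there is exactly one pair $(g,N)$, up to isotopy, of a convex co-compact structure and a convex domain such that the conformal structure at infinity on $\partial_iM$, the induced metric on $\partial_jN$ and the third fundamental form of $\partial_kN$ are isotopic to $c_i$, $h_j$ and $h_k$, for all $i,j,k$.
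\end{theorem}

This is the main result of \cite{CS} (Theorem 1.6 there), and our purpose is to give a simpler proof of it. The existence results of \cite{CS} for unbounded domains in $\HH^3$ and for convex cores are deduced from it by approximation. We do not revisit those deductions.

\subsection{Outline of the proof}

We show that the map sending a convex domain to its boundary data is a covering of a simply connected space.

The main step is infinitesimal rigidity (Section \ref{sc:rigidity}). In \cite{CS}, as in \cite{Sch06}, the deformation is carried to $\R^3$ by the Pogorelov map. Long H\"older and Sobolev estimates near the limit set are then needed to apply a theorem of Vekua \cite{Vek}. We instead fix one loxodromic element $\gamma_0$ of the holonomy group. At each boundary point, exactly one infinitesimal screw motion along the axis of $\gamma_0$ has the same tangential component as the deformation. This defines a continuous map from the torus $\C^*/\langle\gamma_0\rangle$ to a cylinder or a plane. Convexity makes its Jacobian non-negative, and its degree is zero, so the deformation is trivial. No derivative is estimated near the limit set.

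The rest of the proof in \cite{CS} relies on the main theorems of \cite{Sch06}, on the foliation of hyperbolic ends by surfaces of constant curvature, and on the compactness theorems of \cite{Lab89,Sch96}. We use none of these. Compactness is proved directly in Section \ref{sc:compact}, and the covering argument is in Section \ref{sc:proof}. Besides textbook geometry and elliptic theory, we need only the three classical results stated in Section \ref{ssc:cc}.

\subsection{Related results}

Two recent papers simplify the rigidity argument of \cite{Sch06} in other settings. Dular and Schlenker \cite{DS} treat the induced metric of compact domains, by solving a gauge-fixing boundary value problem and integrating by parts. The closest work to ours is that of Prosanov, Schlenker and Smith \cite{PSS} on anti-de Sitter spacetimes. After a Pogorelov transformation, they reduce Vekua's argument to the Poincar\'e--Hopf theorem, and they show that generically the limit curve does not contribute to the count. Our argument shares with theirs the idea of counting zeros of the tangential component while avoiding the limit set. Working on the torus removes the Pogorelov transformation, and it handles the three kinds of ends together.

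The other steps adapt known ideas, and we prove the versions that we need. The covering scheme follows \cite{Sch06}. The index of the Gauss--Codazzi system appears in \cite{Lab92}, and a dimension count like that of Section \ref{ssc:local} appears in \cite{CS}. The curvature estimate is Pogorelov's computation, with the auxiliary function used by Guan, Spruck and Xiao \cite{GSX} for graphs in the upper half-space. The collapse of convex surfaces onto a geodesic, and its relation with the length $2\pi$, go back to \cite{Lab89,HR,Sch96}.

\section{Background material}

If $\cJ\sqcup\cK$ is empty, Theorem \ref{tm:main} is the Ahlfors--Bers theorem, so we assume that it is not. Let $S$ be the union of the $\partial_lM$, $l\in\cJ\sqcup\cK$, and let $d=-3\chi(S)$ be the real dimension of its Teichm\"uller space. Set $\epsilon=1$ on the components indexed by $\cJ$ and $\epsilon=-1$ on those indexed by $\cK$. Let $\cM$ be the space of smooth metrics on $S$ with the $C^\infty$ topology, and let $\cH\subset\cM$ consist of those satisfying the hypotheses of Theorem \ref{tm:main}. The $c_i$ are fixed from now on.

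\subsection{Convex co-compact structures and their deformations}\label{ssc:cc}

Let $\cCC(M)$ be the space of convex co-compact structures up to isotopy. For $g\in\cCC(M)$ we write $\Gamma\subset\PSL_2(\C)$ for the holonomy group and $\Lambda$ for the limit set. Then $(\CP^1\setminus\Lambda)/\Gamma=\partial M$, and the components of $\CP^1\setminus\Lambda$ are simply connected by incompressibility. We view $\slc$ as the space of holomorphic vector fields on $\CP^1$, so that the adjoint action of $\gamma$ is $\gamma_*$. We use the following results.

\begin{enumerate}[(A)]
\item (Ahlfors--Bers theory, see \cite{AB}, \cite[Chapter 5]{Mar} and \cite{ES}.) The conformal structure at infinity is a diffeomorphism from $\cCC(M)$ to the Teichm\"uller space of $\partial M$. The variation of the holonomy embeds $T_g\cCC(M)$ in $H^1(\Gamma,\slc)$. The tangent vector defined by an invariant Beltrami differential $\mu$ has cocycle $\tau(\gamma)=V-\gamma_*V$, where $V$ is a vector field on $\CP^1$ with $\bar\partial V=\mu$, which is H\"older continuous with every exponent less than $1$. The normalized developing maps at infinity determined by a smooth metric on $\partial M$ depend continuously on that metric, for $C^\infty$ convergence on compact sets.
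\item (Sullivan \cite{Sul}.) The Hausdorff dimension of $\Lambda$ is less than $2$.
\item (Hejhal, Earle, Hubbard, see \cite[Section 5]{Dum}.) The space $\cCP(S)$ of complex projective structures on $S$ up to isotopy is a manifold of dimension $2d$. The holonomy is a local diffeomorphism to the character variety, and identifies its tangent spaces with the twisted cohomology groups $H^1(S,\slc)$.
\end{enumerate}

Let $\cC\subset\cCC(M)$ be the $d$-dimensional submanifold where the conformal structure on $\partial_iM$ is $c_i$ for all $i\in\cI$. For $g\in\cC$, let $\sigma_\infty(g)\in\cCP(S)$ be the projective structure at infinity, and let $U\subset\CP^1\setminus\Lambda$ be the preimage of $S$.

\subsection{Convex surfaces and their duals}

We use the hyperboloid model $\HH^3\subset\R^{3,1}$. Points of $\CP^1$ are rays of future null vectors, and $\slc=\mathfrak{so}(3,1)$. An immersed surface $x$ with unit normal $n$ is \emph{strictly convex} if $dn=dx\circ B$ with $B>0$. Its induced metric is $\langle dx,dx\rangle$ and its third fundamental form is $\langle dn,dn\rangle$. Its Gauss map $[x+n]$ is a local diffeomorphism to $\CP^1$, conformal for the metric $\langle d(x+n),d(x+n)\rangle$. We write $\Pi=\{x,n\}^\perp$, and denote by a superscript $\top$ the orthogonal projection to $\Pi$.

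To treat both fundamental forms together, set
\[
(y,y^*,A)=(x,n,B)\ \text{ if }\epsilon=1,\qquad (y,y^*,A)=(n,x,B^{-1})\ \text{ if }\epsilon=-1 .
\]
Let $h=\langle dy,dy\rangle$, with Levi-Civita connection $\nabla$ and curvature $K$. If tangent vectors are identified with their images under $dy$, differentiation in $\R^{3,1}$ takes the form
\begin{equation}\label{eq:D}
D_\xi\eta=\nabla_\xi\eta+\epsilon h(\xi,\eta)y-\epsilon h(A\xi,\eta)y^*,\qquad D_\xi y=\xi,\qquad D_\xi y^*=A\xi .
\end{equation}
Conversely, let $h\in\cM$ and let $A>0$ be self-adjoint for $h$. Then \eqref{eq:D} defines a Lorentzian connection on $TS\oplus\R y\oplus\R y^*$, whose flatness is expressed by the Gauss--Codazzi equations
\begin{equation}\label{eq:GC}
\det A=k:=1+\epsilon K,\qquad d^\nabla A=0 .
\end{equation}
A solution integrates to an equivariant strictly convex immersion of the universal cover of each component of $S$. We require the Gauss map to preserve the orientation, which makes the immersion unique up to $\PSL_2(\C)$. The Gauss maps are the developing maps of a projective structure $\sigma(h,A)\in\cCP(S)$.

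\subsection{The space of solutions}

\begin{definition}
Let $\cS$ be the set of triples $(h,A,g)$ where $h\in\cM$, $A$ is a smooth, positive, self-adjoint solution of \eqref{eq:GC}, $g\in\cC$, and $\sigma(h,A)=\sigma_\infty(g)$. We use the $C^{1,1/2}$ topology for $A$, and define $\pi:\cS\to\cM$ by $\pi(h,A,g)=h$.
\end{definition}

For an element of $\cS$, we can parametrize the immersions by their Gauss maps. This gives $\Gamma$-equivariant maps $x,n:U\to\R^{3,1}$ with $[x(\zeta)+n(\zeta)]=\zeta$, and we regard $h$ and $A$ as invariant tensors on $U$. For $p\in\Lambda$, represented by a future null vector, set
\[
u=-\langle x,p\rangle>0,\qquad v=-\langle n,p\rangle,\qquad \nu=v/u .
\]
Then $p=ux-vn+p^\top$ and $|p^\top|^2=u^2-v^2$. The \emph{angle function} $\nu$ is the cosine of the angle between $-n$ and the direction of $p$. It is a continuous function on the compact space $(U\times\Lambda)/\Gamma$.

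\begin{lemma}\label{lm:convex}
We have $\nu>0$. The map $x$ embeds $U$ as the boundary of a $\Gamma$-invariant closed convex set $\Omega\subset\HH^3$, with outer normal $n$, whose ideal boundary contains $\Lambda$.
\end{lemma}

\begin{proof}
At a minimum of $\nu$ we have $0=u\,d\nu=du\circ(B-\nu)$. Either $\nu$ is an eigenvalue of $B$, or $p^\top=0$ and $\nu=\pm1$. The value $-1$ would mean that $p=\zeta\in U$. Hence $\nu>0$.

Let $o$ be a point on a geodesic with both ends in $\Lambda$, so that $\langle o,n\rangle<0$ on $U$. The ray from $o$ through $x(\zeta)$ crosses the tangent plane transversally. It ends in the disk $\{\langle n(\zeta),\cdot\rangle>0\}\subset\CP^1$, which contains $\zeta$ and misses $\Lambda$. Sending $\zeta$ to this endpoint is therefore a local diffeomorphism from each component of $U$ to itself. It is proper: since $U/\Gamma$ is compact, $x(\zeta)$ accumulates only on $\Lambda$ as $\zeta\to\Lambda$. The components being simply connected, it is a diffeomorphism.

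So $x(U)$ is a properly embedded radial graph. Remove from each ray the open part beyond this graph. The remaining set $\Omega$ is closed, connected and locally convex, hence convex. It is the intersection of the half-spaces $\{\langle n(\zeta),\cdot\rangle\le0\}$, so it is invariant, and it contains the rays from $o$ to $\Lambda$.
\end{proof}

The complement of $\Omega$ is foliated by normal rays, so $N=\Omega/\Gamma$ is a convex domain with boundary data $(c_i)$ and $h$. Conversely, let $N$ be a convex domain with data $(c_i)$ and $h\in\cH$. Then $B\geq0$. Moreover $\det B\neq0$, by the Gauss equation where $\epsilon=1$, and because $h$ is non-degenerate where $\epsilon=-1$. The Gauss map is a diffeomorphism from $\partial N$ to $S$, so $N$ comes from an element of $\pi^{-1}(h)$. \emph{It is therefore enough to prove that $\pi^{-1}(h)$ is a single point for each $h\in\cH$.}

\subsection{Adapted coordinates}

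Fix $\zeta\in U$. Identify $\Pi$ isometrically with $\C$ in such a way that
\[
z\longmapsto\big[(1+|z|^2)x+(1-|z|^2)n+2z\big]\in\CP^1
\]
preserves the orientation. This is a M\"obius map sending $0$ to $\zeta$. We call $z$ an \emph{adapted coordinate} at $\zeta$; it is unique up to rotation. At $\zeta$ we have $d(x+n)=2dz$. As $B>0$, both $dx$ and $dn$ preserve the orientation as maps $T_\zeta U\to\C$.

A point of $\Lambda$ with coordinate $z$ has $\nu=(|z|^2-1)/(|z|^2+1)$. By Lemma \ref{lm:convex} and compactness, there is $R>1$, independent of $\zeta$, such that
\begin{equation}\label{eq:R}
\Lambda\subset\{R\le|z|\le\infty\}.
\end{equation}

Let $X=(X_0+X_1z+X_2z^2)\partial_z\in\slc$. The velocities of the points $z=0$ and $z=\infty$ give $(X(x+n))^\top=2X_0$ and $(X(x-n))^\top=-2\overline{X_2}$. Thus
\begin{equation}\label{eq:top}
(Xx)^\top=X_0-\overline{X_2},\qquad (Xn)^\top=X_0+\overline{X_2}.
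\end{equation}
The coefficient $X_1$ records the translation along $n$ and the rotation of $\Pi$.

\section{Local rigidity}\label{sc:rigidity}

\subsection{General overview}

Fix an element of $\cS$. A first-order deformation preserving $h$ moves the frame at $\zeta$ by a Killing field $s(\zeta)$ which satisfies $(ds)y=0$, see Section \ref{ssc:local}. This is the analog of the classical rotation field of an infinitesimal bending. In these terms, infinitesimal rigidity reads as follows.

\begin{proposition}\label{pr:rigid}
Let $\tau:\Gamma\to\slc$ be a cocycle. Suppose that there are
\begin{enumerate}[(i)]
\item a vector field $V$ on $\CP^1$, H\"older continuous with every exponent less than $1$ and holomorphic outside $U\cup\Lambda$, such that $V-\gamma_*V=\tau(\gamma)$ for all $\gamma\in\Gamma$;
\item a smooth map $s:U\to\slc$ with $(ds)y=0$, such that $s(\gamma\zeta)-\gamma_*s(\zeta)=\tau(\gamma)$ for all $\gamma\in\Gamma$ and $\zeta\in U$.
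\end{enumerate}
Then $\tau$ is a coboundary and $s$ is constant.
\end{proposition}

\subsection{The tangential component}

\begin{lemma}\label{lm:W}
Let $s:U\to\slc$ satisfy $(ds)y=0$, and define a vector field $W$ on $U$ by $dy(W)=(sy)^\top$. Then $\det\nabla W\ge0$, with equality only where $\nabla W=0$. If $W$ vanishes on an open set, so does $s$.
\end{lemma}

\begin{proof}
Differentiate $h(W,\eta)=\langle sy,\eta\rangle$, using \eqref{eq:D}, $(ds)y=0$ and $\langle sy,y\rangle=0$:
\[
h(\nabla_\xi W,\eta)=\langle s\xi,\eta\rangle-\epsilon\langle sy,y^*\rangle\,h(A\xi,\eta).
\]
The first term is skew-symmetric. So $\nabla W=f_1J+f_2A$, where $J$ is the rotation by $\pi/2$ and $f_2=-\epsilon\langle sy,y^*\rangle$. It follows that $\det\nabla W=f_1^2+f_2^2\det A$.

If $W=0$ on an open set, then $f_2=0$ there, so $sy=0$ and $s\,dy=d(sy)=0$. Thus the skew-symmetric map $s$ vanishes on a hyperplane, and $s=0$.
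\end{proof}

\subsection{Comparison with screw motions}

Choose a loxodromic element $\gamma_0\in\Gamma$, and a coordinate $w$ on $\CP^1$ in which $\gamma_0(w)=\lambda w$. Then $0,\infty\in\Lambda$. Let $Z=w\partial_w$. Adding the same $X\in\slc$ to $V$ and $s$ adds $X-\gamma_*X$ to $\tau(\gamma)$. The eigenvalues of $(\gamma_0)_*$ on $\slc$ are $\lambda,1,\lambda^{-1}$, so we may assume that $\tau(\gamma_0)=c_0Z$ with $c_0\in\C$.

In an adapted coordinate at $\zeta\in U$, both zeros of $Z$ lie in $\{|z|\ge R\}$ by \eqref{eq:R}. Hence $Z_0\ne0$ and $|Z_2|\le R^{-2}|Z_0|$. By \eqref{eq:top}, the $\R$-linear map
\[
P_\zeta:\C\to\Pi,\qquad P_\zeta(c)=\big((cZ)y\big)^\top=cZ_0-\epsilon\,\overline{cZ_2},
\]
is an orientation-preserving isomorphism, and
\begin{equation}\label{eq:P}
|P_\zeta(c)|\ge(1-R^{-2})\,|Z_0|\,|c| .
\end{equation}
We define $F:\C^*\to\C$ by
\[
F(\zeta)=P_\zeta^{-1}\big((sy)^\top\big)\ \text{ on }U,\qquad V=FZ\ \text{ on }\C^*\setminus U .
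\]
Since $Z$ is invariant under $\gamma_0$, we have $F(\lambda w)=F(w)+c_0$.

\begin{lemma}\label{lm:jac}
On $\C^*\setminus\Lambda$, $F$ is smooth and $\det dF\ge0$, with equality only where $dF=0$.
\end{lemma}

\begin{proof}
Outside $U\cup\Lambda$, $F$ is holomorphic. Let $\zeta_0\in U$, and let $W$ be the vector field associated to $s-F(\zeta_0)Z$ in Lemma \ref{lm:W}. Then $dy(W(\zeta))=P_\zeta(F(\zeta)-F(\zeta_0))$, so $dy\circ\nabla W=P_{\zeta_0}\circ dF$ at $\zeta_0$. Both $dy$ and $P_{\zeta_0}$ preserve the orientation, and Lemma \ref{lm:W} applies.
\end{proof}

\begin{lemma}\label{lm:cont}
$F$ is continuous on $\C^*$.
\end{lemma}

\begin{proof}
We only need to show that $F(\zeta)\to F(p)$ when $\zeta\in U$ tends to $p\in\Lambda\cap\C^*$. Subtracting $F(p)Z$ from $V$ and $s$, we may assume that $V(p)=0$.

Let $w=\varphi(z)$ be the change from an adapted coordinate at $\zeta$, and let $r=|\varphi'(0)|$. The pole of $\varphi$ lies in $\{|z|\ge R\}$, so $|\varphi'|/r$ stays between two positive constants on the closed unit disk $\Delta$. As $\varphi(\Delta)$ misses $p$, Koebe's theorem gives $r\le4|\zeta-p|$. Therefore $r\to0$, the disk $\varphi(\Delta)$ shrinks to $p$, and $\varphi^*V=o(1/r)$ on $\Delta$.

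On the other hand $\gamma_*(V-s(\zeta))=V-s(\gamma\zeta)$, and $U/\Gamma$ is compact. So $\varphi^*(V-s(\zeta))$ is bounded on $\Delta$, uniformly in $\zeta$. It follows that the coefficients of the quadratic polynomial $\varphi^*s(\zeta)$ are $o(1/r)$, and by \eqref{eq:top} so is $(sy)^\top$. Since $|Z_0|=|\zeta|/r$ and $p\neq0$, \eqref{eq:P} shows that $F(\zeta)\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{pr:rigid}}]
The function $F$ induces a continuous map
\[
\bar F:\C^*/\langle\gamma_0\rangle\longrightarrow\C/c_0\Z .
\]
The source is a torus and the target is connected and non-compact, so $\bar F$ has degree zero.

The restriction of $F$ to $\Lambda\cap\C^*$ is $V/Z$, which is locally H\"older continuous with every exponent less than $1$. By (B), its image has measure zero. Suppose that $\det dF>0$ at some point outside $\Lambda$. Then the image of $\bar F$ contains an open set. By Sard's theorem it contains a point whose preimages all lie outside $\Lambda$ and are regular. By Lemma \ref{lm:jac} each preimage contributes $+1$ to the degree, a contradiction.

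So $F$ equals a constant $c_O$ on each component $O$ of $\CP^1\setminus\Lambda$. If $O\subset U$, the last part of Lemma \ref{lm:W} gives $s=c_OZ$ on $O$. Otherwise $V=c_OZ$ on $O$. In both cases
\[
\tau(\gamma)=c_{\gamma O}Z-c_O\,\gamma_*Z\qquad\text{for all }\gamma\in\Gamma .
\]
As $\Gamma$ is non-elementary, $Z$ and $\gamma_*Z$ are linearly independent for some $\gamma$. Hence $c_O=c$ does not depend on $O$. We conclude that $s=cZ$ and $\tau(\gamma)=cZ-\gamma_*(cZ)$.
\end{proof}

\section{Compactness}\label{sc:compact}

\begin{proposition}\label{pr:compact}
Let $(h_m,A_m,g_m)$ be a sequence in $\cS$ such that $h_m$ converges to a metric $h_\infty\in\cH$. Then a subsequence converges in $\cS$.
\end{proposition}

In this section $c$ and $C$ denote positive constants independent of $m$. The functions $k_m=1+\epsilon K_{h_m}$ lie between two such constants, and their derivatives are uniformly bounded. In particular $\det B_m\ge c$.

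\subsection{An estimate on the angle function}

\begin{lemma}\label{lm:angle}
There is $\nu_0>0$ such that $\nu_m\ge\nu_0$ for all $m$.
\end{lemma}

\begin{proof}
Otherwise $\nu_m(\zeta_m,p_m)\to0$ along a subsequence. Applying isometries, assume that $x_m(\zeta_m)=o$ and $p_m=p$ are fixed. After a further extraction, the closures of the $\Omega_m$ in the Klein model converge to a compact convex set $\Omega_\infty$, and the tangent planes at $o$ converge. The set $\Omega_\infty$ contains the segment $[o,p]$. Since $\nu_m(\zeta_m,p_m)\to0$, so does the limit plane, which supports $\Omega_\infty$.

\smallskip
\textbf{Step 1}: \emph{$\Omega_\infty$ is a segment.} This is Alexandrov's strict convexity theorem \cite{Ale}; we recall a standard barrier proof. If $\Omega_\infty$ has dimension $3$, we work near an interior point of $[o,p]$. If it has dimension $2$, we work near a point of its relative interior. In both cases, parts of the $\partial\Omega_m$ are Euclidean graphs of convex functions $f_m(t_1,t_2)$ over a fixed disk, converging uniformly to a function $f$ which is affine on a segment. The hyperbolic and Euclidean second fundamental forms are proportional, with a factor controlled on compact subsets of $\HH^3$. Hence $\det\Hess f_m\ge c$.

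Place the segment on the axis $t_2=0$, with $[-\rho,\rho]\times\{0\}$ in its interior. The supporting affine functions of $f$ are the same at all interior points of the segment. Subtracting one of them, we may assume that $f$ and its right derivative in $t_2$ vanish there. By convexity, $0\le f\le o(\delta)$ on the rectangle $[-\rho,\rho]\times[0,\delta]$ as $\delta\to0$. The function
\[
\psi=\frac{\sqrt c}{4}\Big(\frac\delta\rho\,t_1^2+\frac\rho\delta\,(t_2-\delta/2)^2\Big)
\]
vanishes at the center of the rectangle and is at least $\sqrt c\,\rho\delta/16$ on its boundary. For $\delta$ small and then $m$ large, $f_m-\psi$ has an interior maximum. There $\det\Hess f_m\le\det\Hess\psi=c/4$, a contradiction.

\smallskip
\textbf{Step 2}: \emph{$\Omega_\infty$ is not a segment.} Suppose that it is. Let $o'$ be an interior point of $[o,p]$, and let $q$ be the unit tangent vector to $[o,p]$ at $o'$. For large $m$ the plane $q^\perp$ cuts $\partial\Omega_m$ along a closed, strictly convex curve, which shrinks to $o'$. This curve is the image of a closed curve $\gamma_m$ in $U_m$. We may assume that all the $\gamma_m$ lie over the same component $\partial_lM$ of $S$.

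If $l\in\cJ$, the unit disks for $h_m$ centered on $\gamma_m$ have area bounded from below. They embed isometrically in $\partial\Omega_m\cap B(o',2)$. The area of this set tends to $0$, because the convex bodies $\Omega_m\cap B(o',2)$ collapse to a segment. This is a contradiction.

If $l\in\cK$, we construct a closed geodesic of length $2\pi$. Let $e$ and $\eta$ be the outer unit normal and the unit tangent of the plane curve. Parametrize it by its total curvature $\theta$, so that $e'=\eta$. By the Gauss--Bonnet formula, the period of $\theta$ tends to $2\pi$. Along the curve, write
\[
n=(\sin\alpha)\,q+(\cos\alpha)\,e,\qquad \xi=(\cos\alpha)\,q-(\sin\alpha)\,e .
\]
The relations $\langle n,o\rangle\le0$, $\langle n,p\rangle\le0$, $\langle n,x\rangle=0$ and $x\to o'$ force $\alpha\to0$ uniformly. The frame $(\xi,\eta)$ of $\Pi$ is orthonormal. Identifying $TU_m$ with $\Pi$ by $dn$, as in \eqref{eq:D}, we find
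\[
\gamma_m'=\alpha'\xi+(\cos\alpha)\,\eta,\qquad\nabla_{\gamma_m'}\xi=-(\sin\alpha)\,\eta .
\]
Let $E(r,\theta)=\exp_{\gamma_m(\theta)}(r\xi)$, for the metric $h_m$, and extend $(\xi,\eta)$ by parallel transport in $r$. The Jacobi field $\partial_\theta E$ equals $\alpha'\xi+j\eta$, where
\[
\partial_r^2j=-Kj,\qquad j(0,\theta)=\cos\alpha,\qquad\partial_rj(0,\theta)=-\sin\alpha,
\]
and $\nabla_\theta\xi=(\partial_rj)\eta$. So the closed curve $\theta\mapsto E(-\alpha(\theta),\theta)$ has velocity $j\eta$ and geodesic curvature $\pm\partial_rj/j$. Along it, $j\to1$ and $\partial_rj\to0$ uniformly. After deck transformations and extraction, these curves converge in the universal cover of $\partial_lM$ to a closed geodesic of $h_\infty$ of length $2\pi$. This contradicts $h_\infty\in\cH$.
\end{proof}

\subsection{An estimate on the principal curvatures}

We omit the index $m$. For $p\in\Lambda$ set $a=-\langle y,p\rangle$ and $b=-\langle y^*,p\rangle$. Thus $(a,b)=(u,v)$ if $\epsilon=1$, and $(a,b)=(v,u)$ if $\epsilon=-1$. By \eqref{eq:D} and the Codazzi equation,
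\begin{equation}\label{eq:ab}
\begin{aligned}
|\nabla a|^2&=u^2-v^2,&\qquad \nabla^2a&=\epsilon(a\,\mathrm{Id}-bA),\\
\nabla b&=A\nabla a,&\qquad \nabla^2b&=\nabla_{\nabla a}A+\epsilon(aA-bA^2).
\end{aligned}
\end{equation}

\begin{lemma}\label{lm:curv}
The eigenvalues $\kappa_1\ge\kappa_2$ of $A$ lie between two positive constants.
\end{lemma}

\begin{proof}
Let $H=\kappa_1+\kappa_2$ and $Lf=k\tr(A^{-1}\nabla^2f)$. Since $-\log\nu=\epsilon\log(a/b)$, \eqref{eq:ab} gives
\[
L(-\log\nu)=(1+k)H-2k\Big(\nu+\frac1\nu\Big)-\epsilon\frac{dk(\nabla a)}b
-\epsilon k\frac{h(A^{-1}\nabla a,\nabla a)}{a^2}+\epsilon k\frac{h(A\nabla a,\nabla a)}{b^2}.
\]
Of the last two terms, the one with a negative sign has denominator $u^2\ge|\nabla a|^2$. It is thus at least $-H$ if $\epsilon=1$, and at least $-kH$ if $\epsilon=-1$. By Lemma \ref{lm:angle},
\begin{equation}\label{eq:Lnu}
L(-\log\nu)\ge\min(1,k)\,H-C .
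\end{equation}

Let $\beta>0$ be a constant. The function $\log\kappa_1-\beta\log\nu$ attains its maximum on $(U\times\Lambda)/\Gamma$, say at $(\zeta,p)$. Diagonalize $A$ at $\zeta$ in an orthonormal frame, and extend the frame by radial parallel transport. Then $\log A_{11}-\beta\log\nu(\cdot,p)$ has a local maximum at $\zeta$. Differentiating $\log\det A=\log k$ twice and using $A_{i1,1}=A_{11,i}$, we get at $\zeta$
\[
\sum_i\frac{A_{ii,11}}{\kappa_i}=(\log k)_{,11}+\sum_{i,j}\frac{A_{ij,1}^2}{\kappa_i\kappa_j}\ge(\log k)_{,11}+\sum_i\frac{A_{11,i}^2}{\kappa_i\kappa_1}.
\]
The Codazzi equation and the Ricci identity give $A_{11,22}=A_{22,11}+K(\kappa_1-\kappa_2)$. Therefore
\[
L\log A_{11}=k\sum_i\Big(\frac{A_{11,ii}}{\kappa_i\kappa_1}-\frac{A_{11,i}^2}{\kappa_i\kappa_1^2}\Big)\ge\frac{k(\log k)_{,11}}{\kappa_1}+K(\kappa_1-\kappa_2)\ge-CH,
\]
where we used $\kappa_1\ge\sqrt k$. With \eqref{eq:Lnu}, this yields $0\ge(\beta\min(1,k)-C)H-\beta C$ at $\zeta$. For a large $\beta$, independent of $m$, this bounds $H(\zeta)$. As $\nu_0\le\nu\le1$, it follows that $\kappa_1$ is bounded everywhere. Finally $\kappa_2=k/\kappa_1$.
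\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{pr:compact}}]
On a unit disk in $U_m$, scale $p$ so that $a=1$ at the center. By \eqref{eq:ab} and the two lemmas, $a$ and $b$ lie between positive constants, $a$ is bounded in $C^2$, and $a$ solves the uniformly elliptic Monge--Amp\`ere equation
\[
\det(a\,\mathrm{Id}-\epsilon\nabla^2a)=k\,(a^2-\epsilon|\nabla a|^2).
\]
The interior Evans--Krylov and Schauder estimates \cite[Chapters 6 and 17]{GT} bound all derivatives of $a$ on a smaller disk, and hence all derivatives of $A_m$. So a subsequence of $A_m$ converges smoothly on $S$ to a positive solution $A_\infty$ of \eqref{eq:GC} for $h_\infty$.

The conformal structure at infinity of $g_m$ on $S$ is that of $h_m((\mathrm{Id}+A_m)\cdot,(\mathrm{Id}+A_m)\cdot)$, which converges. By (A), $g_m$ converges in $\cC$. The equation $\sigma(h_m,A_m)=\sigma_\infty(g_m)$ passes to the limit.
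\end{proof}

\section{Existence and uniqueness}\label{sc:proof}

\subsection{Local inversion}\label{ssc:local}

\begin{proposition}\label{pr:local}
The map $\pi:\cS\to\cM$ is a local homeomorphism.
\end{proposition}

\begin{proof}
Fix $(h,A,g)\in\cS$. We view $(\det A-k,\,d^\nabla A)$ as a function of the symmetric tensor $h(A\cdot,\cdot)$, from $C^{1,1/2}$ to $C^{1,1/2}\times C^{0,1/2}$. Its linearization is
\[
\Phi(\dot A)=\big(k\tr(A^{-1}\dot A),\,d^\nabla\dot A\big).
\]
The first component is algebraic and onto. On the rank two bundle where it vanishes, $d^\nabla$ is elliptic. Indeed the kernel of its symbol at a covector $\xi\neq0$ is spanned by $\xi\otimes\xi$, and $\tr(A^{-1}\xi\otimes\xi)>0$. Deforming $A$ to $\mathrm{Id}$ turns this operator into $\bar\partial$ on quadratic differentials. By the Riemann--Roch theorem, $\Phi$ is Fredholm of index $d$. Its kernel $\cN$ consists of smooth tensors, and $\dim\cN\ge d$, with equality exactly when $\Phi$ is onto.

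For $\dot A\in\cN$, the variation of the connection \eqref{eq:D} is a $\Gamma$-equivariant $1$-form $\omega$ on $U$ with values in $\slc$. It is closed since $\Phi(\dot A)=0$, and it satisfies $\omega y=0$ and $\omega y^*=dy\circ\dot A$. Its class in $H^1(S,\slc)$ is the first-order variation of the holonomy. On a component of $U$, this class is represented by the cocycle $s(\gamma\zeta)-\gamma_*s(\zeta)$, where $ds=\omega$. For $\dot g\in T_g\cC$, choose a Beltrami differential which vanishes outside $U$, and let $V$ and $\tau$ be as in (A). Define
\[
\Psi:\cN\oplus T_g\cC\to H^1(S,\slc),\qquad\Psi(\dot A,\dot g)=[\omega]-[\tau]|_S .
\]

Suppose that $\Psi(\dot A,\dot g)=0$. On one component of $U$ over each component of $S$, choose the primitive $s$ so that $s(\gamma\zeta)-\gamma_*s(\zeta)=\tau(\gamma)$ for all $\gamma$ in the stabilizer. The same formula extends $s$ to a primitive of $\omega$ on all of $U$. By Proposition \ref{pr:rigid}, $\omega=0$ and $\tau$ is a coboundary. So $\dot A=0$, and $\dot g=0$ by (A).

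Thus $\Psi$ is injective, and $\dim\cN+d\le2d$. It follows that $\Phi$ is onto and that $\Psi$ is an isomorphism. By the implicit function theorem, for $h'$ near $h$ the solutions $A'$ of \eqref{eq:GC} near $A$ are parametrized by a ball in $\cN$, and the parametrization depends continuously on $h'$ in the $C^1$ sense. These solutions are smooth by elliptic regularity. By (C), the condition $\sigma(h',A')=\sigma_\infty(g')$ is then a system of $2d$ equations in $2d$ unknowns, with differential $\Psi$ at $(h,A,g)$. It has a unique nearby solution, which depends continuously on $h'$.
\end{proof}

\subsection{Lengths of closed geodesics}

The hypotheses of Theorem \ref{tm:main} are known to be necessary \cite{HR,Sch96,Sch06}. Adapted coordinates give a short proof.

\begin{lemma}\label{lm:length}
$\pi(\cS)\subset\cH$.
\end{lemma}

\begin{proof}
The curvature conditions follow from \eqref{eq:GC}. Suppose that a component of $U$ with $\epsilon=-1$ contains a closed geodesic of length at most $2\pi$. Since $\max K<1$, its conjugate radius exceeds $\pi$. Its injectivity radius is at most $\pi$, and is attained by co-compactness. Klingenberg's lemma then provides a \emph{simple} closed geodesic $\gamma$ of length $\ell\le2\pi$.

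Put a point of $\Lambda$ at $w=\infty$, and parametrize $\gamma$ by arclength, counterclockwise in the $w$-plane. At $\gamma(t)$, use the adapted coordinate in which $dn(\gamma')=1$, and write $w=\varphi_t(z)$. Then $dx(\gamma')=\beta+i\delta$, where $\beta>0$ by convexity. The frame moves by the Killing field $X=(\partial_t\varphi_t)/\varphi_t'$. We have $X_1=0$, because $\gamma$ is a geodesic and $\langle dx,n\rangle=0$. By \eqref{eq:top},
\[
2X_0=1+\beta+i\delta,\qquad 2X_2=1-\beta+i\delta .
\]
In particular $X(i)=\beta$. Let $z_t$ be the pole of $\varphi_t$. Then $\partial_t\log\varphi_t'(z)=X'(z)+2X(z)/(z_t-z)$, so
\[
\partial_t\arg\varphi_t'(i)=1-\beta+\beta\im\frac2{z_t-i}<1,
\]
since $|z_t|>1$ by \eqref{eq:R}. The loop $t\mapsto\varphi_t'(i)$ is homotopic in $\C^*$ to $\varphi'_t(0)$. As $X_0$ has positive real part, it is also homotopic to $\gamma'(t)=\varphi_t'(0)X_0$. By Hopf's Umlaufsatz its argument increases by $2\pi$. Hence $2\pi<\ell$, a contradiction.
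\end{proof}

\subsection{Proof of Theorem \ref{tm:main}}

\begin{lemma}\label{lm:connected}
The space $\cS$ is non-empty and path-connected. The space $\cH$ is path-connected and simply connected.
\end{lemma}

\begin{proof}
We use Epstein's construction \cite{Eps}. By (A), a metric $h^\sharp\in\cM$ determines $g\in\cC$ and a conformal identification of $(S,h^\sharp)$ with $U/\Gamma$. There is a unique lift $e$ of the inclusion $U\subset\CP^1$ to the future light cone such that $\langle de,de\rangle=h^\sharp$. Let $e^*$ be the null vector orthogonal to the image of $de$ with $\langle e,e^*\rangle=-2$. Then $de^*=de\circ Q$, where $Q$ is self-adjoint for $h^\sharp$. For $t>\|Q\|_\infty^{1/2}$, the formulas
\[
x=\tfrac12(te+t^{-1}e^*),\qquad n=\tfrac12(te-t^{-1}e^*)
\]
define an equivariant immersion with $B=(t^2+Q)^{-1}(t^2-Q)>0$, whose Gauss map is the identity of $U$. This is an element of $\cS$. By (A), it depends continuously on $(h^\sharp,t)$, and so does $Q$. Every element of $\cS$ arises in this way, with $e=x+n$, $e^*=x-n$ and $t=1$. The admissible pairs $(h^\sharp,t)$ form the strict epigraph of a continuous function on the convex set $\cM$, which is path-connected. This proves the first statement.

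Multiplication by a constant $t\geq1$ preserves $\cH$, and for large $t$ it sends any given compact subset of $\cM$ into $\cH$. Since $\cM$ is convex, the second statement follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{tm:main}}]
By Lemma \ref{lm:length} and Propositions \ref{pr:compact} and \ref{pr:local}, $\pi:\cS\to\cH$ is a proper local homeomorphism between metrizable spaces. It is therefore a covering map, and by Lemma \ref{lm:connected} it has exactly one sheet. As explained after Lemma \ref{lm:convex}, this proves the theorem.
\end{proof}

\end{document}
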